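\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\pp}{\mathfrak{p}}
\renewcommand{\aa}{\mathfrak{a}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\GC}{\mathsf{GC}}
\DeclareMathOperator{\TC}{\mathsf{TC}}
\DeclareMathOperator{\cat}{\mathsf{cat}}
\DeclareMathOperator{\secat}{\mathsf{secat}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
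\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp bounds for the geodesic complexity of homogeneous and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $r$-connected Riemannian symmetric space of dimension $n$ has geodesic complexity at most $2n/(r+1)+1$. This determines the geodesic complexity of all compact Hermitian symmetric spaces and all quaternionic Grassmannians. For homogeneous and for analytic manifolds we obtain the optimal bound $2n+1$. We also give a lower bound that needs no assumption on cut loci. Examples show that the connectivity bound fails for homogeneous metrics, that smooth metrics can have infinite geodesic complexity, and that the geodesic complexity of a compact symmetric space can exceed its topological complexity by any amount.
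\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The topological complexity $\TC(M)$ of M. Farber \cite{Far03} counts the continuous rules needed to steer a robot between any two points of a space $M$. D. Recio-Mitter \cite{RM} asked in addition that the robot follow shortest paths. For a complete Riemannian manifold $M$, let $GM\subset C^0([0,1],M)$ be the space of minimal geodesics and let
$$\ev:GM\to M\times M,\qquad \ev(\gamma)=(\gamma(0),\gamma(1)).$$
The \emph{geodesic complexity} $\GC(M)$ is the least number of pairwise disjoint locally compact sets that cover $M\times M$ and over each of which $\ev$ has a continuous section. Using $\{p\}\times M$ in place of $M \times M$ defines $\GC_p(M)$. Both $\GC_p(M)$ and $\TC(M)$ are at most $\GC(M)$.

The basic upper bound for topological complexity is Farber's inequality \cite{Far04}
\begin{equation}\label{EqFarber}
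\TC(M)\leq \frac{2\dim M}{r+1}+1\qquad\text{if $M$ is $r$-connected.}
\end{equation}
It rests on obstruction theory, which does not apply to $\ev$ because this map is in general not a fibration. The known estimates for $\GC$ depend instead on decompositions of cut loci. S. Mescher and M. Stegemeyer proved two such estimates in \cite{MS1}. The first says that $\GC(M)\geq N+1$ if $M$ is closed and some cut locus has an inconsistent stratification of depth $N$. The second bounds $\GC(M)$ from above when $M$ is homogeneous with stratified cut locus. It involves the product of a sectional category with a sum of complexities of strata, and gives for instance $9\leq\GC(\Gr_2(\CC^4))\leq31$. In \cite{MS2} the same authors bounded $\GC(M)$ by a sum of sectional categories over the strata of the total cut locus. They improved the estimate for $\Gr_2(\CC^4)$, computed $\GC(\CC P^n)=\GC(\HH P^n)=2n+1$ and showed that $6\leq\GC(L(p;1))\leq7$ for $p\geq3$.

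Our main result is that Farber's inequality holds for the geodesic complexity of every symmetric space.

\begin{thm}[Theorem \ref{ThmFarber}]
Let $M$ be an $r$-connected Riemannian symmetric space, $r\geq0$. Then
$$\GC(M)\leq\frac{2\dim M}{r+1}+1.$$
\end{thm}

Equality holds for all Hermitian symmetric spaces of compact type, all quaternionic Grassmannians and the Cayley plane. In particular,
$$\GC(\Gr_k(\CC^l))=\GC(\Gr_k(\HH^l))=2k(l-k)+1,$$
so that $\GC(\Gr_2(\CC^4))=9$. The difficulty is that one continuous rule must serve several strata of the cut locus at once. We achieve this by twisting the domains of continuity near each stratum with the flow of a noncompact group on a flag manifold. Without symmetry we prove the following.

\begin{thm}[Theorem \ref{ThmAnalytic} and Corollary \ref{CorHomog}]
Every complete real-analytic Riemannian $n$-manifold, and hence every homogeneous one, satisfies $\GC(M)\leq2n+1$. A left-invariant metric on an $n$-dimensional Lie group satisfies $\GC\leq n+1$. These bounds are optimal.
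\end{thm}

A version for free actions gives $\GC(L(p;1))=6$. We also obtain $\GC(T^n)=n+1$ for every flat metric, which was known for the standard metric \cite{RM} and for $n=2$ \cite{MS1}. For a particular manifold with a simple cut locus, such as a Berger sphere, the estimates of \cite{MS1} can of course be smaller than these universal ones.

Our lower bound involves only the geodesics between one pair of points.

\begin{thm}[Theorem \ref{ThmLower}]
Let $M$ be complete and $p,q\in M$. Suppose that the set of vectors $(-\dot\gamma(0),\dot\gamma(1))$, where $\gamma$ is a minimal geodesic from $p$ to $q$, has covering dimension $d$ and spans an affine space of dimension $k$. Then
$$\GC(M)\geq\frac{k+1}{d+1}.$$
\end{thm}

For finitely many geodesics this reads $\GC(M)\geq k+1$. That was shown in \cite[Corollary 4.12]{MS1} for closed $M$, assuming that the entire cut locus of $p$ is non-degenerate and free of conjugate points. Our bound is local and can be added to the depth of an inconsistent family of sets. The resulting estimate contains the lower bound of \cite{MS1}, see Remark \ref{RemMS}. Other local obstructions, designed for polyhedra, are due to D. Davis \cite{Dav} and to F. Frick and P. Rajbhandari \cite{FR}.

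Finally, we disprove three natural strengthenings of the upper bounds.

\begin{thm}[Theorems \ref{ThmSmooth}, \ref{ThmSU} and \ref{ThmGap}]\leavevmode
\begin{enumerate}[a)]
\item For $n\geq2$, the round metric on $S^n$ is a $C^\infty$-limit of metrics with $\GC=\infty$.
\item For $l\geq6$, the group $SU(l)$ has left-invariant metrics whose geodesic complexity exceeds the right-hand side of \eqref{EqFarber} for $r=2$.
\item The difference $\GC-\TC$ is unbounded on compact symmetric spaces.
\end{enumerate}
\end{thm}

We do not know whether $\GC=\TC$ for all simply connected irreducible symmetric spaces.

Section \ref{sec2} fixes notation and Section \ref{sec3} treats lower bounds. The upper bounds for homogeneous manifolds and for symmetric spaces are proved in Sections \ref{sec4} and \ref{sec5}. Section \ref{sec6} contains the computations and Section \ref{sec7} the counterexamples.

\medskip
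\emph{All Riemannian manifolds are connected and complete. As in \cite{MS1}, the invariants $\GC$, $\TC$, $\cat$ and $\secat$ count sets, so they equal $1$ for a point.}

\section{Basic notions and tools}\label{sec2}

In this section we collect the elementary facts used later. By \cite[Proposition 3.2]{MS1}, the map $\gamma\mapsto\dot\gamma(0)$ identifies $GM$ with the closed set of those $v\in T_pM$, $p\in M$, for which $|v|=\dist(p,\exp_pv)$. In particular, $\ev$ is proper.

\begin{definition}
A \emph{planner} on $E\subset M\times M$ is a continuous section of $\ev$ over $E$. Let $X$ be $M\times M$ or $\{p\}\times M$. A \emph{planning filtration of length $k$} of $X$ is a chain of closed sets $X=Z_0\supset\dots\supset Z_{k+1}=\emptyset$ with a planner on each $Z_j\setminus Z_{j+1}$.
\end{definition}

Such a filtration shows that $\GC(M)\leq k+1$, respectively $\GC_p(M)\leq k+1$.

\begin{lemma}\label{LemProduct}
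Planning filtrations of lengths $k$ and $k'$ for $M$ and $M'$ induce one of length $k+k'$ for the Riemannian product $M\times M'$.
\end{lemma}
\begin{proof}
Put $W_l=\bigcup_{i+j=l}Z_i\times Z_j'$. Then $W_l\setminus W_{l+1}$ is the disjoint union of the relatively closed sets $(Z_i\setminus Z_{i+1})\times(Z'_j\setminus Z'_{j+1})$ with $i+j=l$. Use the product planner on each of them.
\end{proof}

The word \emph{definable} refers to the o-minimal structure $\RR_{\mathrm{an},\exp}$ of \cite{DM}. It contains the semialgebraic sets, the bounded subanalytic sets and the real exponential function. We use the following facts from \cite{vdD}, where a set of negative dimension is empty.
\begin{enumerate}[(D1)]
\item Definable maps do not raise dimension. If all fibers of a definable map $S\to T$ have dimension at most $e$, then $\dim S\leq\dim T+e$. For any definable map $S\to T$, the fibers have dimension at most $\dim S-\dim T$ outside a subset of $T$ of smaller dimension.
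\item A definable surjection has a definable section.
\item For a definable map on a nonempty set $S$, the closure of the set of discontinuities has dimension less than $\dim S$.
\end{enumerate}

\section{Lower bounds for geodesic complexity}\label{sec3}

We localize geodesic complexity at a point and prove two estimates for the local invariant. Throughout this section, $X$ is $M\times M$ or $\{p\}\times M$.

\begin{definition}
For $x\in X$, let $c(x)$ be the least $r$ such that some neighborhood of $x$ in $X$ is a union of $r$ locally compact sets with planners. For $\gamma\in\ev^{-1}(x)$, let $\xi(\gamma)$ be the orthogonal projection of $(-\dot\gamma(0),\dot\gamma(1))$ to $T_xX$. Put $\Gamma(x)=\xi(\ev^{-1}(x))$.
\end{definition}

Clearly $c(x)\leq\GC(M)$, and the sets $\{c\geq r\}$ are closed. The next proof adapts the classical Brouwer argument for the surjectivity of monotone operators.

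\begin{theorem}\label{ThmLower}
If $\Gamma(x)$ has covering dimension $d$ and its affine hull has dimension $k$, then
$$\GC(M)\geq c(x)\geq\frac{k+1}{d+1}.$$
\end{theorem}
\begin{proof}
We may assume that $k\geq1$ and $r:=c(x)<\infty$. Work in a chart of $X$ with $x=0$. Regard $\xi(\gamma)$ as a covector, and write it in coordinates. Let $f=\frac12\dist^2$. The minimal geodesics over a compact neighborhood of $0$ form a compact set. Deforming them near their endpoints and using the first variation of energy, we find $C>0$ with
$$f(z)\leq f(y)+\langle\xi(\gamma),z-y\rangle+C|z-y|^2$$
for all $y,z$ near $0$ and all $\gamma\in\ev^{-1}(y)$. Put $\eta(\gamma)=2C\ev(\gamma)-\xi(\gamma)$. Adding two such inequalities gives
\begin{equation}\label{EqMonotone}
\langle\eta(\gamma)-\eta(\gamma_0),y\rangle\geq0\qquad\forall\gamma\in\ev^{-1}(y),\ \gamma_0\in\ev^{-1}(0).
\end{equation}

Let $V$ be the $k$-dimensional linear subspace parallel to the affine hull of $\eta(\ev^{-1}(0))$, and let $\Pi$ be the orthogonal projection onto $V$. The compact set $P=\Pi\eta(\ev^{-1}(0))$ is homeomorphic to $\Gamma(x)$. Its convex hull contains a closed ball in $V$, say with center $a$ and radius $3\rho$. By \eqref{EqMonotone}, for small $y\in V$,
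\begin{equation}\label{EqCoercive}
\langle\Pi\eta(\gamma)-a,y\rangle\geq\max_{b\in P}\langle b-a,y\rangle\geq3\rho|y|\qquad\forall\gamma\in\ev^{-1}(y).
\end{equation}
Cover $P$ by finitely many small open subsets of $V$ with multiplicity at most $d+1$, and let $O$ be their union. The associated nerve map is a continuous map $\kappa:O\to V$ with $|\kappa(b)-b|<\rho$, whose image lies in a finite union of simplices of dimension at most $d$.

Let $D\subset V$ be the closed ball of radius $\varepsilon$ about $0$. For small $\varepsilon$, it is a union of locally compact sets $E_1,\dots,E_r$ with planners $s_i$, and $\Pi\eta(\ev^{-1}(D))\subset O$ by properness. Each $E_i$ is closed in an open subset $U_i$ of $D$, so $\Pi\eta s_i$ extends to a continuous map $\sigma_i:U_i\to V$. By \eqref{EqCoercive} we can shrink $U_i$ so that $\sigma_i(U_i)\subset O$ and $\langle\sigma_i(y)-a,y\rangle>2\rho\varepsilon$ on $U_i\cap\partial D$. With a subordinate partition of unity $(\lambda_i)$, put
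$$F=\sum_{i=1}^r\lambda_i\cdot(\kappa\circ\sigma_i):D\to V.$$
If $b\in V$ and $|b-a|\leq\rho$, then $\langle F(y)-b,y\rangle>0$ on $\partial D$. Hence $b\in F(D)$ by Brouwer's theorem, and $F(D)$ contains a $k$-dimensional ball. But $F(D)$ lies in a finite union of convex hulls of $r(d+1)$ points. Therefore $k\leq r(d+1)-1$.
\end{proof}

The second estimate is the inductive step of \cite{RM} and \cite{MS1}, stated without a stratification.

\begin{definition}
A point $x\in X$ is \emph{inconsistent with respect to} $S\subset X$ if every $\gamma\in\ev^{-1}(x)$ has a neighborhood $O\subset GM$ such that $x$ lies in the closure of $S\setminus\ev(O)$.
\end{definition}

\begin{prop}\label{PropStep}
If $c\geq N$ on $S$ and $x$ is inconsistent with respect to $S$, then $c(x)\geq N+1$.
\end{prop}
\begin{proof}
Let an open neighborhood $U$ of $x$ be the union of locally compact sets $E_1,\dots,E_r$ with planners $s_i$, where $x\in E_1$. Choose $O$ for $\gamma=s_1(x)$. We may take $O$ closed and shrink $U$ so that $s_1(E_1)\subset O$. Then $U\setminus\ev(O)$ is open, meets $S$ and is disjoint from $E_1$. Thus $r-1\geq N$.
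\end{proof}

\begin{cor}
Let $S_0,\dots,S_N\subset X$ be nonempty, and let every point of $S_i$, $i\geq1$, be inconsistent with respect to $S_{i-1}$. If the quotient in Theorem \ref{ThmLower} is at least $a$ on a dense subset of $S_0$, then $\GC(M)\geq N+\lceil a\rceil$.
\end{cor}
\begin{proof}
We have $c\geq\lceil a\rceil$ on $S_0$. Apply Proposition \ref{PropStep} $N$ times.
\end{proof}

\begin{remark}\label{RemMS}
Let $X=\{p\}\times M$. The set $\Gamma(x)$ lies on a sphere, so $d\leq k-1$ whenever it has at least two points. Such $x$ are dense in the cut locus \cite{Bis}, so $c\geq2$ on the cut locus. In an inconsistent stratification $(S_1,\dots,S_N)$ in the sense of \cite[Definition 4.6]{MS1}, each point of $S_i$, $i\geq2$, is inconsistent with respect to $S_{i-1}$. Hence $c\geq N+1$ on $S_N$. This is \cite[Theorem 4.8]{MS1}, now without compactness of $M$.
\end{remark}

\section{An upper bound for homogeneous and analytic manifolds}\label{sec4}

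The distance function of an analytic metric is subanalytic by work of M. Buchner \cite{Buc} and M. Tamm \cite{Tam}. We use the same mechanism to select geodesics. The result is a geodesic analogue of a bound of M. Grant \cite{Gra} for $\TC$. For subanalytic sets we refer to \cite{BM}.

\begin{theorem}\label{ThmAnalytic}
Let $M$ be a real-analytic Riemannian $n$-manifold. Let a Lie group $H$, possibly trivial, act on $M$ freely, properly and analytically by isometries. Then
$$\GC(M)\leq2n-\dim H+1.$$
\end{theorem}
\begin{proof}
Regard $GM$ as a subset of $TM$ and extend $\ev$ to the analytic map $TM\to M\times M$ given by the exponential map. The complement of $GM$ is the image of the semianalytic set
$$\{(v,w)\in TM\times TM\mid\ev(v)=\ev(w),\ |w|^2<|v|^2\}$$
under the first projection, which is proper on its closure. So $GM$ is subanalytic. Consequently $GM/H$ is a closed subanalytic subset of the analytic manifold $TM/H$. It maps properly onto the analytic manifold $B=(M\times M)/H$.

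Choose a locally finite partition of $B$ into relatively compact subanalytic sets and apply (D2) to each. This gives a section $s:B\to GM/H$ that is definable over compact subanalytic sets. Put $Z_0=B$, and let $Z_{j+1}$ be the closure of the set of discontinuities of $s|_{Z_j}$. By (D3), applied locally, $Z_j$ is closed and subanalytic with $\dim Z_j\leq\dim B-j$. The map $s$ is continuous on $Z_j\setminus Z_{j+1}$.

The principal bundle $GM\to GM/H$ is the pullback of $M\times M\to B$. Hence $s$ lifts to a planner on the preimage of each $Z_j\setminus Z_{j+1}$. We obtain a planning filtration of length $\dim B=2n-\dim H$.
\end{proof}

\begin{cor}\label{CorHomog}
A homogeneous Riemannian $n$-manifold satisfies $\GC(M)\leq2n+1$. If $M$ is a Lie group with a left-invariant metric, then $\GC(M)\leq n+1$.
\end{cor}
\begin{proof}
Invariant metrics on coset spaces are analytic. For a Lie group take $H=M$.
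\end{proof}

\begin{remark}
None of these bounds can be lowered. The homogeneous space $SU(2)/Q_8$ has $\TC=7$ by \cite{IM}, see also \cite{Min}. For each $n\geq2$, the manifold $\RR P^n\#\RR P^n$ has $\TC=2n+1$ by \cite{CV}, so all its analytic metrics have $\GC=2n+1$. The torus $T^n$ has $\TC=n+1$ by \cite{Far03}.
\end{remark}

\section{The dimension--connectivity bound for symmetric spaces}\label{sec5}

We first describe the minimal geodesics of an irreducible symmetric space by an alcove. We then introduce flows on flag manifolds and use them to build a planning filtration, one face of the alcove at a time.

\subsection{The alcove}
Let $M=G/K$ be a simply connected irreducible symmetric space of compact type. We take $G$ compact and simply connected and $K$ the fixed group of the involution. Put $o=eK$, write $\gg=\mathfrak k\oplus\pp$, and let $\aa\subset\pp$ be maximal abelian. Let $\Sigma\subset\aa^*$ be the system of restricted roots, normalized so that $\ad H$ acts by $i\alpha(H)$ on the root space of $\alpha$. Denote the multiplicities by $m_\alpha$, their minimum by $m$ and the highest root by $\delta$. Put $\Exp H=\exp(H)o$ and
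$$A=\{H\in\aa\mid\alpha(H)\geq0\text{ for all simple roots }\alpha,\ \delta(H)\leq\pi\}.$$
We use three classical facts.
\begin{enumerate}[(S1)]
\item $A$ is a simplex, and each $K$-orbit in $M$ contains $\Exp H$ for exactly one $H\in A$ \cite[Section VII.8]{Hel}.
\item For $H\in A$, the geodesic $t\mapsto\Exp(tH)$, $t\in[0,1]$, is minimal \cite{Cri,Sak}.
\item The centralizer of each element of $G$ is connected \cite{Bor}.
\end{enumerate}

Faces of $A$ are relatively open, and $\omega$ denotes the interior of $A$. We write $\sigma\leq\tau$ if $\sigma\subset\overline\tau$, and $b_\sigma$ for the barycenter of $\sigma$. Each root maps $A$ into $[0,\pi]$ or $[-\pi,0]$. Therefore
$$\Sigma_\sigma=\{\alpha\in\Sigma\mid\alpha(H)\in\pi\ZZ\}$$
does not depend on $H\in\sigma$. By (S3), neither does the centralizer $C_\sigma$ of $\exp(2H)$ in $G$. The stabilizer of $\Exp H$ in $K$ is $L_\sigma=K\cap C_\sigma$. We have $L_\tau\subset L_\sigma$ for $\sigma\leq\tau$, and $L:=L_\omega$ is the centralizer of $\aa$ in $K$.

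We treat two cases together: $(\widehat G,X)=(G,M\times M)$ and $(\widehat G,X)=(K,\{o\}\times M)$. Put $\Phi=\widehat G/L$ and $Q_\sigma=\widehat G/L_\sigma$, and define
$$\mu:\Phi\times A\to X,\qquad\mu(gL,H)=(go,g\Exp H).$$
By (S1), $\mu$ is surjective, and for $H\in\tau$,
\begin{equation}\label{EqFibers}
\mu(\varphi,H)=\mu(\varphi',H')\iff H=H'\text{ and }\varphi,\varphi'\text{ have the same image in }Q_\tau.
\end{equation}
Thus $H$ may be regarded as a continuous map $X\to A$. Moreover, $\dim\Phi+\dim A=\dim X$. By (S2), a continuous section of $\mu$ over $E\subset X$ yields a planner on $E$: assign to $(gL,H)$ the geodesic $t\mapsto g\Exp(tH)$.

\subsection{Flows on flag manifolds}
Fix a face $\sigma$. Put $F=L_\sigma/L$, and let $\pp_\sigma$ be the intersection of $\pp$ with the Lie algebra of $C_\sigma$. The next lemma records standard properties of real flag manifolds in the form that we need.

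\begin{lemma}\label{LemFlow}
There are open sets $\pp_\sigma^\reg\subset\pp_\sigma$ and $\Omega\subset\pp_\sigma^\reg\times F$ and continuous maps
$$\pp_\sigma\times F\to F,\quad(v,\varphi)\mapsto e^v\varphi,\qquad\qquad a:\pp_\sigma^\reg\to F,$$
all definable and compatible with the action of $L_\sigma$, with the following properties.
\begin{enumerate}[(i)]
\item $e^0$ is the identity and $e^{-v}$ is inverse to $e^v$. For each $\tau\geq\sigma$, the map $e^v$ permutes the fibers of $F\to L_\sigma/L_\tau$.
\item The complement of $\pp_\sigma^\reg$ has codimension at least $m+1$. For each $\varphi\in F$, the set $\{v\in\pp_\sigma\mid(v,\varphi)\notin\Omega\}$ has codimension at least $m$.
\item If $(v_k,\varphi_k)\to(v,\varphi)\in\Omega$ and $t_k\to\infty$, then $e^{t_kv_k}\varphi_k\to a(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $C^*=L_\sigma\exp(i\pp_\sigma)$ is a real form of the connected reductive group $(C_\sigma)_\CC$. It has maximal compact subgroup $L_\sigma$ and restricted root system $\Sigma_\sigma$. We use its Iwasawa and Bruhat decompositions, see \cite[Chapter VII]{Kna}.

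For $\tau\geq\sigma$ put $\xi_\tau=b_\tau-b_\sigma$. Let $\cc\subset\aa$ be the open chamber of $\Sigma_\sigma$ that contains $\xi_\omega$. Then $\xi_\tau\in\overline\cc$, and the roots of $\Sigma_\sigma$ that vanish on $\xi_\tau$ are those of $\Sigma_\tau$. So the centralizer of $\xi_\tau$ in $C_\sigma$, being connected, is $C_\tau$. Let $P_\tau\subset C^*$ be the parabolic subgroup defined by the nonnegative eigenspaces of $\ad(i\xi_\tau)$. Then $P:=P_\omega$ is minimal, $P\subset P_\tau$, $L_\sigma P_\tau=C^*$ and $L_\sigma\cap P_\tau=L_\tau$. Hence $F\to L_\sigma/L_\tau$ is the $C^*$-equivariant map $C^*/P\to C^*/P_\tau$. Let $e^v$ be the action of $\exp(iv)$. This gives (i).

The map $F\times\cc\to\pp_\sigma$, $(lL,\xi)\mapsto\Ad(l)\xi$, is a diffeomorphism onto an open set $\pp_\sigma^\reg$. Let $a$ be the first component of its inverse. The complement of $\pp_\sigma^\reg$ is the union of the sets $\Ad(L_\sigma)\ker\alpha$ with $\alpha\in\Sigma_\sigma$. Such a set has dimension at most
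$$(\dim\aa-1)+(\dim F-m_\alpha)=\dim\pp_\sigma-1-m_\alpha.$$
Let $N^-$ be the unipotent group defined by the negative eigenspaces of $\ad(i\xi_\omega)$, and let $F_0=N^-P/P$ be the open Bruhat cell. It is $L$-invariant. The codimension of every other Bruhat cell is a nonempty sum of multiplicities, so $F\setminus F_0$ has codimension at least $m$. Put
$$\Omega=\{(\Ad(l)\xi,\varphi)\mid l\in L_\sigma,\ \xi\in\cc,\ l^{-1}\varphi\in F_0\}.$$
For fixed $\varphi$, the map $L_\sigma\to F$, $l\mapsto l^{-1}\varphi$, is a submersion. This proves (ii).

For (iii) we may pass to subsequences and write $v_k=\Ad(l_k)\xi_k$ with $l_k\to l$ and $\xi_k\to\xi\in\cc$. For large $k$ we have $l_k^{-1}\varphi_k=u_kP$ with $(u_k)$ convergent in $N^-$. The eigenvalues of $\ad(i\xi)$ on the Lie algebra of $N^-$ are negative, so
$$e^{t_kv_k}\varphi_k=l_k\exp(it_k\xi_k)\,u_k\exp(-it_k\xi_k)P\longrightarrow lP=a(v).$$
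Finally, in a unitary representation $\exp(iv)$ is the exponential of a Hermitian matrix, which is definable by the spectral theorem. All other data are semialgebraic.
\end{proof}

\subsection{Construction of the filtration}

\begin{theorem}\label{ThmIrred}
In the above setting, $X$ has a planning filtration of length $\lfloor\dim X/(m+1)\rfloor$.
\end{theorem}
\begin{proof}
Let $D_\sigma\subset A$ be the closed dual cell of $\sigma$ in the barycentric subdivision. It is the cone with apex $b_\sigma$ over $\partial D_\sigma:=\bigcup_{\tau>\sigma}D_\tau$, and it meets only faces $\tau\geq\sigma$. Put
$$N_\sigma=\mu(\Phi\times D_\sigma),\qquad\partial N_\sigma=\mu(\Phi\times\partial D_\sigma),\qquad d_\sigma=\dim\Phi+\dim D_\sigma\leq\dim X.$$
The compact sets $N_\sigma$ cover $X$. We construct closed definable sets $X=Z_0\supset Z_1\supset\cdots$ and continuous definable maps $\varphi_j:Z_j\setminus Z_{j+1}\to\Phi$ such that
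\begin{equation}\label{EqInvariant}
\mu(\varphi_j(x),H(x))=x\qquad\text{and}\qquad\dim(Z_j\cap N_\sigma)\leq d_\sigma-j(m+1)\quad\forall\sigma,j.
\end{equation}
Then $Z_j=\emptyset$ for $j(m+1)>\dim X$, and the theorem follows.

We define these data on the sets $N_\sigma$ in order of decreasing $\dim\sigma$. On $N_\omega\cong\Phi$ we take $Z_1\cap N_\omega=\emptyset$ and let $\varphi_0$ be this identification. Now let $\sigma\neq\omega$. The set $N_\sigma$ meets the part already treated exactly in $\partial N_\sigma$. It therefore suffices to extend the data from $\partial N_\sigma$ to $N_\sigma$. Put $d=d_\sigma$ and $Y_j=Z_j\cap\partial N_\sigma$. Since $d_\tau\leq d-1$ for $\tau>\sigma$,
\begin{equation}\label{EqY}
\dim Y_j\leq d-1-j(m+1).
\end{equation}
By \eqref{EqFibers} we may identify $Q:=Q_\sigma$ with $\mu(\Phi\times\{b_\sigma\})$, and the projection $\Phi\to Q$ induces a retraction $\rho:N_\sigma\to Q$.

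We have $\Phi=\widehat G\times_{L_\sigma}F$. Consider also the vector bundle $\mathcal V=\widehat G\times_{L_\sigma}\pp_\sigma$ over $Q$. By equivariance, the objects of Lemma \ref{LemFlow} make sense in each pair of fibers of $\mathcal V$ and $\Phi$, and we keep their names. Each $w\in\gg$ gives a section $B^w$ of $\mathcal V$, namely $B^w(gL_\sigma)=[g,v]$, where $v$ is the orthogonal projection of $\Ad(g^{-1})w$ to $\pp_\sigma$. For each $q\in Q$, the linear map $w\mapsto B^w(q)$ is onto $\mathcal V_q$.

\medskip
\emph{Step 1: a filtration of $Q$.} We construct compact definable sets $Q=R_0\supset R_1\supset\cdots$ with
\begin{equation}\label{EqR}
\rho(Y_j)\subset R_j,\qquad\dim R_j\leq d-j(m+1),
\end{equation}
together with sections $B_j$ of $\mathcal V$. Given $R_j$, consider for $w\in\gg$ the sets
$$S_w=\{q\in R_j\mid B^w(q)\text{ is not regular}\},\qquad
T_w=\{y\in Y_j\setminus Y_{j+1}\mid(B^w(\rho(y)),\varphi_j(y))\notin\Omega\}.$$
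By Lemma \ref{LemFlow}(ii), a fixed $q$ lies in $S_w$ only for $w$ in a set of codimension at least $m+1$. A fixed $y$ lies in $T_w$ only for $w$ in a set of codimension at least $m$. By (D1) we can choose $w$ with
$$\dim S_w\leq\dim R_j-(m+1),\qquad\dim T_w\leq\dim Y_j-m.$$
Put $B_j=B^w$ and $R_{j+1}=S_w\cup\rho(Y_{j+1}\cup T_w)$. This is a subset of $R_j$. It is compact because $S_w$ and $Y_{j+1}\cup T_w$ are closed. By \eqref{EqY} it satisfies \eqref{EqR}. The construction ensures:
\begin{enumerate}[($*$)]
\item Let $q\in R_j\setminus R_{j+1}$. Then $B_j(q)$ is regular, and every $y\in Y_j$ with $\rho(y)=q$ satisfies $y\notin Y_{j+1}$ and $(B_j(q),\varphi_j(y))\in\Omega$.
\end{enumerate}

\emph{Step 2: a twisted cone.} Fix a definable metric on $Q$. For $t\geq0$ put
$$\chi_j(q,t)=\max\{0,1-t\dist(q,R_j)\},\qquad\beta(q,t)=\sum_{j\geq0}\big(\chi_j(q,t)-\chi_{j+1}(q,t)\big)B_j(q),$$
where $\chi_j=0$ if $R_j=\emptyset$. The sum is finite, and
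\begin{equation}\label{EqBeta}
\beta(q,t)=B_j(q)\qquad\text{if }q\in R_j\text{ and }\chi_{j+1}(q,t)=0.
\end{equation}
Define homeomorphisms $h_t$ of $\Phi$ by $h_t(\varphi)=e^{t\beta(q,t)}\varphi$ for $\varphi$ in the fiber over $q$. For $H\in\partial D_\sigma$, the point $H_t=b_\sigma+(H-b_\sigma)/(1+t)$ lies in the same face as $H$. By Lemma \ref{LemFlow}(i) and \eqref{EqFibers}, the homeomorphism $(\varphi,H,t)\mapsto(h_t(\varphi),H_t)$ descends to a definable homeomorphism
$$\Psi:\partial N_\sigma\times[0,\infty)\to N_\sigma\setminus Q,\qquad\Psi(\mu(\varphi,H),t)=\mu(h_t(\varphi),H_t).$$
It satisfies $\Psi(y,0)=y$ and $\rho(\Psi(y,t))=\rho(y)$. If $\Psi(y_k,t_k)\to q\in Q$, then $t_k\to\infty$ and $\rho(y_k)\to q$. Now put
$$Z_j\cap N_\sigma=\Psi(Y_j\times[0,\infty))\cup R_j.$$
This set is closed since $\rho(Y_j)\subset R_j$. By \eqref{EqY} and \eqref{EqR} it has dimension at most $d-j(m+1)$. Extend $\varphi_j$ by
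$$\varphi_j(\Psi(y,t))=h_t(\varphi_j(y))\quad\text{for }y\in Y_j\setminus Y_{j+1},\qquad\varphi_j(q)=a(B_j(q))\quad\text{for }q\in R_j\setminus R_{j+1}.$$
Then \eqref{EqInvariant} holds on $N_\sigma$.

\medskip
\emph{Step 3: continuity.} The map $\varphi_j$ is continuous off $Q$, and its restriction to $R_j\setminus R_{j+1}$ is continuous. It remains to consider a sequence $\Psi(y_k,t_k)\to q\in R_j\setminus R_{j+1}$ with $y_k\in Y_j\setminus Y_{j+1}$. It is enough to argue along subsequences, so assume that $y_k\to y\in Y_j$. Then $\rho(y)=q$. By ($*$) we have $y\notin Y_{j+1}$, hence $\varphi_j(y_k)\to\varphi_j(y)$, and $(B_j(q),\varphi_j(y))\in\Omega$. The points $q_k=\rho(y_k)$ lie in $R_j$ and converge to $q\notin R_{j+1}$, while $t_k\to\infty$. So \eqref{EqBeta} gives $\beta(q_k,t_k)=B_j(q_k)$ for large $k$. Applying Lemma \ref{LemFlow}(iii) in a local trivialization, we obtain
$$\varphi_j(\Psi(y_k,t_k))=e^{t_kB_j(q_k)}\varphi_j(y_k)\longrightarrow a(B_j(q))=\varphi_j(q).$$
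This completes the induction.
\end{proof}

\begin{theorem}\label{ThmFarber}
Let $M$ be an $r$-connected Riemannian symmetric space of dimension $n$, where $r\geq0$. Then
$$\GC(M)\leq\frac{2n}{r+1}+1.$$
If $r\geq1$, then also $\GC_p(M)\leq\frac{n}{r+1}+1$ for every $p\in M$.
\end{theorem}
\begin{proof}
For $r=0$ use Corollary \ref{CorHomog}. For $r\geq1$, the space $M$ is the Riemannian product of a Hadamard manifold and of $r$-connected irreducible spaces of compact type. A Hadamard manifold has planning filtrations of length $0$. By Lemma \ref{LemProduct} and Theorem \ref{ThmIrred}, it suffices to show that $r\leq m$ when $M$ is irreducible of compact type.

By Bott and Samelson \cite{BS}, the geodesics from $o$ to a generic point correspond to a basis of the mod $2$ homology of the loop space of $M$, graded by the Morse index. The geodesic belonging to the alcove adjacent to $A$ along the wall $\delta=\pi$ has index $m_\delta$. So the loop space is not $m_\delta$-connected, which means that $r\leq m_\delta$. Finally, $m_\delta=m$. Indeed, all multiplicities equal $2$ for a group, and the other cases are listed in \cite[Chapter X, Table VI]{Hel}.
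\end{proof}

\begin{cor}\label{CorGroups}
A compact simply connected Lie group $G$ with a bi-invariant metric satisfies
$$\GC(G)\leq\tfrac13\dim G+1.$$
\end{cor}
\begin{proof}
The group is $2$-connected. Pulling back along $(x,y)\mapsto x^{-1}y$ and translating geodesics shows that $\GC(G)\leq\GC_e(G)$.
\end{proof}

\section{Examples: Grassmannians, Lie groups, tori and lens spaces}\label{sec6}

We now compare the upper bounds with known lower bounds for topological complexity.

\begin{theorem}
Each of the following spaces satisfies $\GC=\TC$, with the stated value.
\begin{enumerate}[a)]
\item A Hermitian symmetric space $M$ of compact type: $\dim_\RR M+1$.
\item The Grassmannians $\Gr_k(\CC^l)$ and $\Gr_k(\HH^l)$: $2k(l-k)+1$. The Cayley plane: $5$.
\item The groups $SU(3)$, $Sp(2)$ and $G_2$ with bi-invariant metrics: $3$, $4$ and $5$.
\item The torus $T^n$ with any flat metric: $n+1$.
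\item The lens space $L(p;1)$, $p\geq3$, with a metric of constant curvature: $6$.
\end{enumerate}
\end{theorem}
\begin{proof}
a), b) The Hermitian spaces, the quaternionic Grassmannians and the Cayley plane are $r$-connected for $r=1$, $3$ and $7$, respectively. Each has a class $u\in H^{r+1}(M;\RR)$ with $u^s\neq0$, where $s=\dim M/(r+1)$. In the first case this is the K\"ahler class. In the second it exists because the cohomology ring is that of $\Gr_k(\CC^l)$ with degrees doubled. In the third it is the generator. Thus
$$(u\times1-1\times u)^{2s}=\pm\binom{2s}{s}u^s\times u^s\neq0,$$
and $\TC(M)\geq2s+1$ by \cite{Far03}. Theorem \ref{ThmFarber} gives $\GC(M)\leq2s+1$.

c) The dimensions are $8$, $10$ and $14$, so Corollary \ref{CorGroups} gives the upper bounds. For connected Lie groups $\TC=\cat$ by \cite{Far04}. The categories are at least $3$ and $5$ for $SU(3)$ and $G_2$ by mod $2$ cup length, and $\cat(Sp(2))=4$ by \cite{Schw}.

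d) Flat metrics on tori are translation invariant. Use Corollary \ref{CorHomog} and $\TC(T^n)=n+1$.

e) The circle $U(1)/\ZZ_p$ acts freely and isometrically on $S^3/\ZZ_p$, so $\GC\leq6$ by Theorem \ref{ThmAnalytic}. The bound $\TC(L(p;1))\geq6$ follows from \cite{FG}.
\end{proof}

\section{Examples: limits of the upper bounds}\label{sec7}

In this section we show that analyticity is needed in Theorem \ref{ThmAnalytic} and that symmetry is needed in Theorem \ref{ThmFarber}. We then show that the bound of Theorem \ref{ThmFarber} cannot be replaced by $\TC(M)$.

\subsection{Smooth metrics on spheres}

\begin{theorem}\label{ThmSmooth}
Let $g_0$ be the round metric on $S^n$, $n\geq2$. There is a smooth function $f\geq0$ such that $\GC(S^n,(1+\varepsilon f)g_0)=\infty$ for every $\varepsilon>0$.
\end{theorem}
\begin{proof}
Define countable compact subsets of $[0,1]^2$ by $T_0=\{(0,0)\}$ and
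$$T_{N+1}=\{(0,0),(0,1)\}\cup\bigcup_{i\geq1}\big((2^{-i},\theta_i)+4^{-i}T_N\big),\qquad
T=\{(0,0)\}\cup\bigcup_{N\geq1}\big((2^{-N},0)+4^{-N}T_N\big),$$
where $\theta_i=0$ for even $i$ and $\theta_i=1-4^{-i}$ for odd $i$. In each union, the different parts have disjoint projections to the first coordinate. In $S^2\subset S^n$ put $p_z=(\cos z,\sin z,0)$ and
$$\gamma_{z,\theta}(t)=\cos(\pi t)\,p_z+\sin(\pi t)\,(-\sin\theta\sin z,\ \sin\theta\cos z,\ \cos\theta).$$
Let $C$ be the union of the half great circles $\gamma_{z,\theta}$ with $(z,\theta)\in T$. It is compact, so it is the zero set of a smooth function $f\geq0$.

Let $z$ be the first coordinate of a point of $T$. For the new metric, a curve from $p_z$ to $-p_z$ has length at least $\pi$, with equality exactly for the half great circles contained in $C$. As $T$ is countable, such a half circle lies on the great circle of some $\gamma_{z',\theta}$ with $(z',\theta)\in T$. That circle meets $\{x_3=0\}$ only in $\pm p_{z'}$, and $C\subset\{x_3\geq0\}$. So $z'=z$ and the half circle is $\gamma_{z,\theta}$. Hence the minimal geodesics over $x_z=(p_z,-p_z)$ are precisely the $\gamma_{z,\theta}$ with $(z,\theta)\in T$.

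We claim that $c(x_z)\geq N+1$ whenever $(z,\theta)+\lambda T_N$ is one of the copies of $T_N$ occurring in the construction of $T$. This is trivial for $N=0$. For a copy of $T_{N+1}$ there are two minimal geodesics over $x_z$. With $z_i=z+\lambda2^{-i}$, we have $x_{z_i}\to x_z$, and $c(x_{z_i})\geq N+1$ by induction. The minimal geodesics over $x_{z_i}$ converge to one of the two geodesics for even $i$ and to the other for odd $i$. So $x_z$ is inconsistent with respect to $\{x_{z_i}\mid i\geq1\}$, and Proposition \ref{PropStep} proves the claim. Thus $c$ is unbounded.
\end{proof}

\subsection{Left-invariant metrics on special unitary groups}

\begin{theorem}\label{ThmSU}
For $l\geq3$, the bi-invariant metric $g_0$ on $SU(l)$ is a limit of left-invariant metrics with $\GC\geq(l-1)^2$. For $l\geq6$, this number exceeds $\frac23\dim SU(l)+1$.
\end{theorem}
\begin{proof}
Let $q=e^{-2\pi i/l}I$. Comparing the norms of the traceless logarithms of $q$ shows that the $g_0$-minimal geodesics from $I$ to $q$ are the curves $t\mapsto\exp(ty)$ with $y$ in
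$$F=\{2\pi i(P-I/l)\mid P\text{ an orthogonal projection of rank one}\}\cong\CC P^{l-1}.$$
This connected analytic submanifold spans $\mathfrak{su}(l)$, lies on a sphere about $0$ and has codimension $N=(l-1)^2$.

Consider the tuples $(y_1,\dots,y_N)\in F^N$ that span a complement of $T_{y_1}F$. They exist because $y_1\notin T_{y_1}F$ and $F$ spans $\mathfrak{su}(l)$. By analyticity they form a dense open set. The same holds with any $y_i$ in place of $y_1$. So some $N$-dimensional linear subspace meets $F$ transversally at $N$ linearly independent points. This property persists for nearby subspaces. Since $0\notin F$, almost every subspace is transverse to $F$ everywhere. Hence there is a subspace $U$ such that $U\cap F$ is finite and contains $N$ linearly independent points.

For $\varepsilon>0$ define a left-invariant metric by $g_\varepsilon(y,y)=g_0(y,y)+\varepsilon g_0(y^\perp,y^\perp)$, where $y^\perp$ is the component of $y$ orthogonal to $U$. The $g_\varepsilon$-length of a curve is at least its $g_0$-length, with equality exactly if its left-translated velocity stays in $U$. So the $g_\varepsilon$-minimal geodesics from $I$ to $q$ are the curves $\exp(ty)$ with $y\in U\cap F$. Theorem \ref{ThmLower} applies with $d=0$ and $k\geq N-1$, and gives $\GC\geq N$. The last assertion amounts to $l^2-6l+2>0$.
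\end{proof}

\subsection{A symmetric space with $\GC>\TC$}
Let $P=PU(3)$ and $W=SU(3)/SO(3)$ carry their symmetric metrics, and let $M=P^3\times W$. The category of a product can drop when the factors have torsion at different primes, see \cite{CLOT}. We exploit this for $\TC(M)$. Away from the prime $2$, the space $W$ looks like $S^5$, but its cut locus carries an additional obstruction at the prime $3$.

\begin{theorem}\label{ThmGap}
For every $s\geq1$, we have $\TC(M^s)\leq19s+1$ and $\GC(M^s)\geq20s+1$.
\end{theorem}
\begin{proof}
\emph{The lower bound.} For $u\in S^2$, let $\zeta_u$ be the plane of traceless symmetric endomorphisms of $u^\perp$, with the operator norm. The bundle $\zeta$ is the square of the complex line bundle $TS^2$, so its Euler number is $\pm4$. Let $Y$ be the unit sphere bundle of $\zeta\oplus\RR$. Let $z\in H^2(Y;\FF_3)$ be Poincar\'e dual to the section of north poles. Then $z^2\neq0$, and $z$ vanishes on the section of south poles.

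Identify $W$ with the set of symmetric matrices in $SU(3)$. The geodesics from $I$ are $t\mapsto\exp(itJ)$ with $J$ real, symmetric and traceless. Writing $P_u$ and $P_\ell$ for orthogonal projections onto lines, define for small $\varepsilon>0$
$$\psi:Y\to W,\qquad\psi(u,S,h)=e^{-2\pi i/3}\exp(iJ_0),\qquad J_0=\varepsilon(S+6P_u-2I).$$
Comparing norms of logarithms, the minimal geodesics to this point are given by $J=J_0+2\pi(P_\ell-I/3)$, where $\ell$ is a line in the lowest eigenspace of $J_0$. Equivalently, $\ell\subset u^\perp$ and $S=|S|R_\ell$, where $R_\ell\in\zeta_u$ is the unit vector with $(-1)$-eigenline $\ell$. A continuous choice of minimal geodesics therefore writes the points of $Y$ continuously as $(u,\sin\theta\,R_\ell,\cos\theta)$ with $\theta\in[0,\pi]$. Increasing $\theta$ to $\pi$ deforms them into the section of south poles.

Suppose that $\GC(M^s)\leq20s$. Pull back a decomposition along the map
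$$B=P^{3s}\times Y^s\to\{\mathrm{pt}\}\times M^s$$
given by the identity and $\psi$. This covers $B$ by $20s$ locally compact sets. On each of them, the projection to $P^{3s}$ is null-homotopic, and every projection to $Y$ is homotopic to its composite with the map to the south poles. As the targets are manifolds, the same holds on open neighborhoods $U_1,\dots,U_{20s}$ of these sets.

By \cite{BB}, we have $H^*(P;\FF_3)=\Lambda(x_1,x_3)\otimes\FF_3[y]/(y^3)$, where $y$ is pulled back from $H^2(B\ZZ_3;\FF_3)$. All copies of $x_1$, $x_3$ and $z$ in $H^*(B;\FF_3)$ vanish on each $U_i$. All copies of $y$ vanish on each $U_i\cup U_j$, since there the classifying map to $B\ZZ_3$ factors up to homotopy through the graph $(\ZZ_3*\ZZ_3)/\ZZ_3$. Consider the cross product of $3s$ copies of $x_1x_3y^2$ and $s$ copies of $z^2$. It has $8s$ factors of the first kind and $6s$ of the second. Since $8s+2\cdot6s=20s$, it vanishes on $B$. This contradicts the K\"unneth theorem.

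\medskip
\emph{The upper bound.} By the product inequality \cite{Far03}, it suffices to show that $\TC(M)\leq20$. Let $E\to B$ be a fibration over a finite connected complex, and let $E_k$ be its $k$-fold fiberwise join. By \cite{Sch}, $E_k$ has a section if and only if $\secat(E)\leq k$. Let $\mathbb S_B$ be the fiberwise sphere spectrum, and consider all fiberwise stable maps $\mathbb S_B\to\Sigma^\infty_B(E_k)_+$. Their composites with the projection to $\mathbb S_B$ have degrees on a fiber, and these degrees form a subgroup $\iota_k(E)\ZZ$ of $\ZZ$, where $\iota_k(E)\geq0$. We need four properties.
\begin{enumerate}[(1)]
\item $\iota_{k+1}(E)$ divides $\iota_k(E)$, and $\iota_k(E)=1$ if $\secat(E)\leq k$. This is immediate.
\item $\iota_{k+l-1}(E\times E')$ divides $\iota_k(E)\iota_l(E')$. Indeed, the product inequality for $\secat$, applied to the pullback of $E\times E'$ to $E_k\times E'_l$, gives a fiberwise map $E_k\times E'_l\to(E\times E')_{k+l-1}$. Now take smash products.
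\item If the pullback of $E$ to a $d$-fold covering of $B$ has $\secat\leq k$, then $\iota_k(E)$ divides $d$. This follows by composing the transfer with a section.
\item If $\iota_k(E)=1$ and $\dim B\leq2k-3$, then $\secat(E)\leq k$. Indeed, elements of degree $0$ in the stable cohomotopy ring of $B$ are nilpotent, so elements of degree $1$ are units. Thus $\Sigma_B^\infty(E_k)_+\to\mathbb S_B$ has a right inverse, and the stable cohomotopy Euler class of $E_k$ vanishes. By \cite[Section 3]{KW}, this class is the only obstruction to a section when the fibers are $j$-connected and $\dim B\leq2j+1$. Here $j=k-2$.
\end{enumerate}

Let $E_P\to P$ be the based path fibration and $E_W\to W\times W$ the free path fibration. Since $P$ is a group, $\TC(M)\leq\secat(E)$ for the fibration $E=E_P^3\times E_W$, whose base has dimension $34$.

We have $\cat(P)=7$ by \cite{IMN}, so $\iota_7(E_P)=1$. Since $\cat(SU(3))=3$, property (3) shows that $\iota_3(E_P)$ divides $3$. As $W$ is simply connected of dimension $5$, \eqref{EqFarber} gives $\iota_6(E_W)=1$. The reduced homology of $W$ consists of $H_2=\ZZ_2$ and $H_5=\ZZ$. So a map $W\to S^5$ of degree one is a $\ZZ[\frac12]$-equivalence, and so is its loop map. The induced map from $E_W$ to the pullback of the free path fibration of $S^5$ is therefore a fiberwise $\ZZ[\frac12]$-homology equivalence. The same holds for the twofold joins, whose groups of stable sections thus agree after inverting $2$. Since $\TC(S^5)=2$, it follows that $\iota_2(E_W)$ is a power of $2$.

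By (2), $\iota_{20}(E)$ divides $\iota_7(E_P)^3\iota_2(E_W)$, a power of $2$. By (1) and (2) it also divides $\iota_3(E_P)^3\iota_6(E_W)$, which divides $27$. Hence $\iota_{20}(E)=1$. Since $34\leq37$, property (4) yields $\secat(E)\leq20$.
\end{proof}

\end{document}
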